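\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{I-assumption}{Identification Assumptions}
\newtheorem*{A-assumption}{Asymptotic Assumptions}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of Identification and Convergence Rates\\ in Concurrent and Historical Functional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a functional linear model in which the response at time $t$ depends on the current value of a predictor and on an integral over its past. Kneip, Liebl, and Otto (2026) showed that the two effects are separately identified and derived convergence rates for a two-step smoothing-spline estimator. We give short, self-contained proofs of both results. The rate proof treats the two steps as a single penalized regression. One fourth-moment bound, obtained from Taylor's formula, then controls the random design, the noise, and the discretization error. The argument uses no eigenvalue estimates for splines and no earlier rate theorem. It also needs fewer assumptions and covers a wider range of smoothing parameters.
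\end{abstract}

\section{Introduction}\label{sec:intro}

When a response and a predictor are both recorded over time, the predictor may act instantly, as in the varying-coefficient model of \citet{HT}, or cumulatively, as in the historical model of \citet{MR03}. \citet{KLO}, henceforth KLO, allow for both effects in the model
\begin{equation}\label{eq:model}
Y(t)=\alpha_0(t)+\alpha(t)X(t)+\int_0^t\beta(t,s)X(s)\dd s+\varepsilon(t),\qquad t\in[0,1].
\end{equation}
The difficulty is that integrals of $X$ approximate $X(t)$ arbitrarily well, a problem also met in regression with points of impact \citep{KPS}. KLO resolve it with two principal results. Their Theorem~2.4 identifies the two effects, and their Theorem~4.3 gives convergence rates for estimators of both. We prove both theorems in full. The main simplification concerns the rate theorem, which is by far the harder of the two.

The estimator of KLO first regresses $X$ on $X(t)$ and then fits a smoothing spline to the residual curves. Their proof, the only one we know of, follows these steps. It derives moment bounds for studentized variables and uses them to establish the regularity of the estimated residual curves. It then invokes Theorem~2 of \citet{CKS}, which in turn rests on eigenvalue bounds for spline penalty matrices. Finally, it passes from estimated to true residuals, and from the empirical to the population norm through a frequency splitting of a double eigenfunction series.

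None of these steps is needed here. By the partialling-out identity of \citet{FW} and \citet{Lovell}, the spline estimator is a component of one penalized least-squares fit to the original i.i.d.\ data. We measure its error in the norm given by the population version of the discretized criterion. In this norm the population normal equations have the identity as their coefficient operator, and it only remains to bound the fourth moment of the length of the regressor. Integration by parts and Taylor's formula provide this bound, and Markov's inequality completes the proof.

Several ingredients are borrowed. Norms that add the penalty to the prediction error are standard in spline theory; see \citet{YC} and \citet{SC} for functional regression, and especially \citet{CS}, who use such a norm and its Riesz representers in partially linear models. These papers work with a simultaneous diagonalization of the two quadratic forms, which we avoid. The mean squared length of the regressor is the effective dimension of ridge regression \citep{CDV,HKZ}, and second-moment comparisons of empirical and population operators under a kurtosis condition appear in \citet{CY}. The idea of splitting the predictor into a finite-dimensional part and a small remainder is taken from \citet{CKS}. Our Lemma~\ref{lem:sep} restates an estimate from KLO's proof of their Theorem~4.3(b), in a form that also yields identification. The elementary analysis of \citet{MR22} and the results of \citet{ZL} on partially functional models are related, but do not cover \eqref{eq:model}. Both assume bounded regressors, and the latter also takes the scalar and functional regressors to be independent.

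Section~\ref{sec:id} treats identification. Section~\ref{sec:est} recalls the estimator and rewrites it as a joint fit. Section~\ref{sec:asy} states the rates, and Section~\ref{sec:con} concludes. The proofs are in Appendices~\ref{app:id} and~\ref{app:asy}.

\section{Identifiability}\label{sec:id}

Fix $t\in[0,1]$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$. Functions on $[0,t]$, such as $\beta_t=\beta(t,\cdot)$, are extended by zero. Let $X^\mu=X-\E X$, and let $\sigma_X$ and $\Gamma_X$ be the covariance kernel and covariance operator of $X$. The positive eigenvalues of $\Gamma_X$ are $\lambda_1\ge\lambda_2\ge\cdots$. The orthonormal eigenfunctions $\psi_j$ span $\operatorname{Ker}(\Gamma_X)^\perp$ and are taken in their continuous versions.

\begin{I-assumption}\
\begin{enumerate}[label=\textbf{I.\arabic*}]
\item\label{I1} $X$ is jointly measurable, has paths in $L^2[0,1]$, and has a continuous mean function and a continuous covariance kernel.
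\item\label{I2} $\sum_j\psi_j(t)^2=\infty$.
\end{enumerate}
\end{I-assumption}

Changing the concurrent coefficient by $a\in\mathbb R$ and the historical coefficient by $f\in L^2[0,1]$ changes the centered regression function by a mean square of
\[
R(a,f)=\E\big(aX^\mu(t)+\langle f,X^\mu\rangle\big)^2 .
\]
The following lemma limits the extent to which $f$ can compensate for $a$.

\begin{lemma}\label{lem:sep}
Under Assumption~\ref{I1}, for all $a\in\mathbb R$, $f\in L^2[0,1]$, and $k\le\operatorname{rank}(\Gamma_X)$,
\[
|a|\Big(\sum_{j=1}^k\psi_j(t)^2\Big)^{1/2}\le\|f\|+\lambda_k^{-1/2}R(a,f)^{1/2}.
\]
\end{lemma}

\begin{theorem}[Identification]\label{thm:id}
Let Assumptions~\ref{I1} and~\ref{I2} hold. If $a\in\mathbb R$ and $f\in\operatorname{Ker}(\Gamma_X)^\perp$ are not both zero, then $R(a,f)>0$.
\end{theorem}

For a competing pair $(\breve\alpha(t),\breve\beta_t)$, take $a=\alpha(t)-\breve\alpha(t)$ and $f=\beta_t-\breve\beta_t$. This gives Theorem~2.4 of KLO, whose hypotheses include \ref{I1}, \ref{I2}, and $\beta_t,\breve\beta_t\in\operatorname{Ker}(\Gamma_X)^\perp$.

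When $\sigma_X(t,t)>0$, put $v_t(s)=\sigma_X(t,s)/\sigma_X(t,t)$ and $\delta_t=X^\mu-v_tX^\mu(t)$. The process $\delta_t$ is centered and uncorrelated with $X(t)$. Errors in the historical coefficient are measured in the semi-norm
\[
\|f\|_{\Gamma_{\delta,t}}=\big(\E\langle f,\delta_t\rangle^2\big)^{1/2},
\]
where $f$ is held fixed in the expectation.

\section{Estimation}\label{sec:est}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d.\ copies of $(X,Y)$, and let $\Pn$ denote the average over $i$. The grid is $s_j=(j-1)/(p-1)$, $j=1,\dots,p$. As in KLO, the fixed time $t>0$ is a grid point, $t=s_{p_t}$. For $b$ in the Sobolev space $W=W^{m,2}[0,t]$, define
\[
\langle b,x\rangle_p=\frac1p\sum_{j=1}^{p_t}b(s_j)x(s_j),\qquad
J(b)=\frac1{p_t}\sum_{j=1}^{p_t}\pi_b(s_j)^2+\|b^{(m)}\|^2,
\]
where $\pi_b$ is the least-squares polynomial of degree at most $m-1$ for the values $b(s_1),\dots,b(s_{p_t})$. The penalty $J$ is a quadratic form, and $J(\cdot,\cdot)$ denotes its bilinear form.

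Write $X_i^{\bar\mu}=X_i-\bar X$, $Y_i^{\bar\mu}=Y_i-\bar Y$, and $\widehat\sigma^2=\Pn X_i^{\bar\mu}(t)^2$. We work on the event $\widehat\sigma>0$, whose probability tends to one. Set
\[
\widehat v_t=\frac{\Pn X_i^{\bar\mu}(t)X_i}{\widehat\sigma^2},\qquad
\widehat\alpha^\star(t)=\frac{\Pn X_i^{\bar\mu}(t)Y_i(t)}{\widehat\sigma^2},\qquad
\widehat\delta_{i,t}=X_i^{\bar\mu}-\widehat v_tX_i^{\bar\mu}(t).
\]
For a smoothing parameter $\rho>0$, the estimators of KLO are
\begin{equation}\label{eq:est}
\widehat\beta_t=\operatorname*{arg\,min}_{b\in W}\Big\{\Pn\big(Y_i^{\bar\mu}(t)-\langle b,\widehat\delta_{i,t}\rangle_p\big)^2+\rho J(b)\Big\},\qquad
\widehat\alpha(t)=\widehat\alpha^\star(t)-\langle\widehat\beta_t,\widehat v_t\rangle .
\end{equation}

We now remove the residual curves from the problem. For $\theta=(a_0,a,b)\in\mathbb R^2\times W$, let
\[
L_\theta(x)=a_0+ax(t)+\langle b,x\rangle,\qquad L^p_\theta(x)=a_0+ax(t)+\langle b,x\rangle_p,
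\]
and consider the joint criterion
\begin{equation}\label{eq:joint}
\Pn\big(Y_i(t)-L^p_\theta(X_i)\big)^2+\rho J(b).
\end{equation}
With $c_0=L^p_\theta(\bar X)-\bar Y(t)$ and $c_1=a+\langle b,\widehat v_t\rangle_p$, its $i$th residual is
\[
Y_i^{\bar\mu}(t)-\langle b,\widehat\delta_{i,t}\rangle_p-c_0-c_1X_i^{\bar\mu}(t).
\]
Since $\Pn\widehat\delta_{i,t}=0$ and $\Pn X_i^{\bar\mu}(t)\widehat\delta_{i,t}=0$, the criterion \eqref{eq:joint} equals the criterion in \eqref{eq:est} plus
\[
c_0^2+\widehat\sigma^2\big(c_1-\widehat\alpha^\star(t)\big)^2-\widehat\sigma^2\widehat\alpha^\star(t)^2 .
\]
For each $b$, the pair $(c_0,c_1)$ ranges freely over $\mathbb R^2$. Hence \eqref{eq:joint} is minimized by
\begin{equation}\label{eq:tilde}
\widetilde\theta=(\widetilde\alpha_0,\widetilde\alpha,\widehat\beta_t),\qquad
\widetilde\alpha=\widehat\alpha^\star(t)-\langle\widehat\beta_t,\widehat v_t\rangle_p,
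\end{equation}
with $\widetilde\alpha_0$ determined by $c_0=0$. The joint fit thus returns $\widehat\beta_t$ exactly, and $\widehat\alpha(t)$ up to a quadrature error.

\section{Asymptotic Results}\label{sec:asy}

For $d\in\mathbb N_0$ and $\kappa\in(0,1]$, the H\"older norm on $[0,1]$ is
\[
\|x\|_{d,\kappa}=\max_{0\le l\le d}\|x^{(l)}\|_\infty+\sup_{r\ne s}\frac{|x^{(d)}(r)-x^{(d)}(s)|}{|r-s|^\kappa}.
\]

\begin{A-assumption}\
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $X$ is $C[0,1]$-valued, $\E\|X\|_{d,\kappa}^4<\infty$, and $\sigma_X(t,t)>0$.
\item\label{A2} There is $C<\infty$ with $\E\langle g,\delta_t\rangle^4\le C\big(\E\langle g,\delta_t\rangle^2\big)^2$ for all $g\in L^2[0,1]$.
\item\label{A3} $\beta_t\in W^{m,2}[0,t]$, where $m\ge2$.
\item\label{A4} $\E(\varepsilon(t)\mid X)=0$, and $\E(\varepsilon(t)^2\mid X)$ is bounded by a constant.
\item\label{A5} $p^{-\eta}=O(n^{-1/2})$, where $\eta=\min(1,d+\kappa)$.
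\item\label{A6} There are $c>0$ and $\tau\ge1$ such that $\lambda_k\ge ck^{-\tau}$ and $\sum_{j=1}^k\psi_j(t)^2\ge ck$ for all large $k$.
\end{enumerate}
\end{A-assumption}

\begin{theorem}[Convergence rates]\label{thm:rate}
Let Assumptions~\ref{A1}--\ref{A5} hold at a fixed $t\in(0,1]$, and put $\nu=m+d+\kappa$. Suppose that $\rho\to0$ and $\rho^{-1}=O\big(n^{(2\nu+1)/(2\nu+2)}\big)$ as $n\to\infty$. Then
\begin{itemize}
\item[(a)] $\|\widehat\beta_t-\beta_t\|_{\Gamma_{\delta,t}}=O_P(\rho^{1/2})$;
\item[(b)] $\widehat\alpha(t)-\alpha(t)=O_P(\rho^{1/(2\tau)})$, provided that \ref{A6} also holds.
\end{itemize}
\end{theorem}

Theorem~4.3 of KLO is the special case
\[
\rho\sim n^{-\varphi},\qquad \varphi=\frac{2d+\kappa+2m+1}{2d+\kappa+2m+2}<\frac{2\nu+1}{2\nu+2},
\]
in which the two rates are $n^{-\varphi/2}$ and $n^{-\varphi/(2\tau)}$. Their hypotheses imply ours. Indeed, \ref{A1}, \ref{A3}, and \ref{A6} are among their assumptions, \ref{A2} is their kurtosis condition with two equal test functions, and \ref{A5} is their grid condition. Their error is centered and independent of $X$, and it has finite variance by \eqref{eq:model} and their moment conditions. This gives \ref{A4}.

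\begin{remark}
Four moments of $\|X\|_{d,\kappa}$ suffice in place of six. We do not use KLO's assumptions that $\lambda_k=O(k^{-2})$, that $Y$ has H\"older paths, or that $\beta_t\in\operatorname{Ker}(\Gamma_X)^\perp$. The smallest admissible $\rho$ improves both rates, replacing $\kappa$ by $2\kappa$ in $\varphi$. The resulting exponent is the one that \citet{CKS} obtain without a concurrent term, for their index $q=d+\kappa$.
\end{remark}

\section{Conclusion}\label{sec:con}

The estimated orthogonalization in \eqref{eq:est} does not require an asymptotic analysis of its own, because it is an exact reparametrization of a joint least-squares problem. The historical rate follows from one moment bound for the regressor of that problem. Lemma~\ref{lem:sep} gives identification when the prediction error is zero, and the concurrent rate when it is small.

\appendix

\section{Proofs for Section~\ref{sec:id} -- Identifiability}\label{app:id}

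\subsection{Proof of Lemma~\ref{lem:sep}}

The scores $\xi_j=\lambda_j^{-1/2}\langle X^\mu,\psi_j\rangle$ are orthonormal random variables, and $\E(X^\mu(s)\xi_j)=\lambda_j^{1/2}\psi_j(s)$ for every $s$. Bessel's inequality for $aX^\mu(t)+\langle f,X^\mu\rangle$ therefore reads
\begin{equation}\label{eq:bessel}
\sum_j\lambda_j\big(a\psi_j(t)+\langle f,\psi_j\rangle\big)^2\le R(a,f).
\end{equation}
So the vector $(a\psi_j(t)+\langle f,\psi_j\rangle)_{j\le k}$ has length at most $\lambda_k^{-1/2}R(a,f)^{1/2}$. The vector $(\langle f,\psi_j\rangle)_{j\le k}$ has length at most $\|f\|$. The triangle inequality in $\mathbb R^k$ gives the claim. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:id}}

Suppose $R(a,f)=0$. Letting $k\to\infty$ in Lemma~\ref{lem:sep} gives $a=0$. Then \eqref{eq:bessel} shows that $f$ is orthogonal to every $\psi_j$, so $f=0$. \hfill$\square$

\section{Proofs for Section~\ref{sec:asy} -- Asymptotic Results}\label{app:asy}

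Throughout, $n$ is large, and $C$ denotes constants that do not depend on $n$. We write $M=\|X\|_{d,\kappa}$. The norm $\|\cdot\|_{L^r}$ integrates over the generic curve $X$ only, with any estimated parameter held fixed. Set $K=\lceil\rho^{-1/(2\nu+1)}\rceil$. The condition on $\rho$ gives $K\le Cn^{1/(2\nu+2)}\le Cn\rho$, so that
\begin{equation}\label{eq:K}
K^{-2\nu}\le\rho K,\qquad K/n\le C\rho,\qquad K^2/n\to0,\qquad n\rho\ge1 .
\end{equation}

\subsection{Auxiliary lemmas}

The first lemma collects three consequences of Taylor's formula.

\begin{lemma}\label{lem:taylor}
For all $b\in W$ and all $x$ with $\|x\|_{d,\kappa}<\infty$:
\begin{itemize}
\item[(i)] $\|b\|_\infty+\|b'\|_\infty\le CJ(b)^{1/2}$ and $J(b)\le\|b\|_\infty^2+\|b^{(m)}\|^2$;
\item[(ii)] $|\langle b,x\rangle_p-\langle b,x\rangle|\le Cn^{-1/2}J(b)^{1/2}\|x\|_{d,\kappa}$;
\item[(iii)] $|\langle b,x\rangle|\le K^{-\nu}J(b)^{1/2}\|x\|_{d,\kappa}$ if $b\in W_K$, where $W_K\subset W$ is a closed subspace of codimension at most $CK$ that does not depend on $x$.
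\end{itemize}
\end{lemma}

\begin{proof}
Write $b=q+w$, where $q$ is the Taylor polynomial of degree $m-1$ at $0$ and
\[
w(s)=\int_0^s\frac{(s-y)^{m-1}}{(m-1)!}\,b^{(m)}(y)\dd y .
\]
Since $m\ge2$, both $\|w\|_\infty$ and $\|w'\|_\infty$ are at most $\|b^{(m)}\|\le J(b)^{1/2}$.

(i) The map $b\mapsto\pi_b$ is an orthogonal projection for the semi-norm $|g|_p^2=p_t^{-1}\sum_{j\le p_t}g(s_j)^2$. This gives the upper bound on $J$. Also $q=\pi_b-\pi_w$, so $|q|_p\le|\pi_b|_p+\|w\|_\infty\le2J(b)^{1/2}$. The Gram matrix of $1,s,\dots,s^{m-1}$ for $|\cdot|_p$ converges to the positive definite matrix $(t^{-1}\int_0^ts^{j+l}\dd s)_{0\le j,l<m}$. Hence the coefficients of $q$ are bounded by $CJ(b)^{1/2}$, which proves (i).

(ii) By (i), the supremum and the $\eta$-H\"older constant of $bx$ on $[0,t]$ are at most $B=CJ(b)^{1/2}\|x\|_{d,\kappa}$. The Riemann sum $(p-1)^{-1}\sum_{j<p_t}b(s_j)x(s_j)$ is thus within $B(p-1)^{-\eta}$ of $\langle b,x\rangle$ and within $2B/p$ of $\langle b,x\rangle_p$. Now use \ref{A5}.

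(iii) Cut $[0,t]$ into $K$ equal intervals. Let $W_K$ consist of those $b$ for which $q=0$ and $b^{(m)}$ is orthogonal to all piecewise polynomials of degree at most $m+d$ on these intervals. These are $m+(m+d+1)K$ continuous linear conditions. For $b\in W_K$ we have $b=w$, so Fubini's theorem gives
\[
\langle b,x\rangle=\langle b^{(m)},G\rangle,\qquad G(y)=\int_y^t\frac{(s-y)^{m-1}}{(m-1)!}\,x(s)\dd s .
\]
Here $G^{(m+d)}=(-1)^mx^{(d)}$. The piecewise Taylor polynomial $G_K$ of $G$ of degree $m+d$ therefore satisfies $\|G-G_K\|_\infty\le K^{-\nu}\|x\|_{d,\kappa}$. Apply the Cauchy--Schwarz inequality to $\langle b,x\rangle=\langle b^{(m)},G-G_K\rangle$.
\end{proof}

We equip $H=\mathbb R^2\times W$ with the norm
\begin{equation}\label{eq:norm}
\|\theta\|_H^2=\|L_\theta^p(X)\|_{L^2}^2+\rho J(b),\qquad\theta=(a_0,a,b).
\end{equation}
For each fixed $n$, this is equivalent to the usual product norm. Indeed, $J^{1/2}$ is equivalent to the Sobolev norm by Lemma~\ref{lem:taylor}(i), and $\|a_0+aX(t)\|_{L^2}$ is a norm on $\mathbb R^2$ because $\sigma_X(t,t)>0$. So $H$ is a Hilbert space, and the Riesz theorem defines a regressor $Z\in H$ by
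\[
\langle Z,\theta\rangle_H=L^p_\theta(X)\qquad\text{for all }\theta\in H.
\]
It is a deterministic affine function of $X(s_1),\dots,X(s_{p_t})$.

We record two facts. By Lemma~\ref{lem:taylor}(ii) and $n\rho\ge1$,
\begin{equation}\label{eq:disc}
|L_\theta^p(X)-L_\theta(X)|\le CM\|\theta\|_H,\qquad\text{and hence}\qquad\|L_\theta(X)\|_{L^2}\le C\|\theta\|_H .
\end{equation}
Moreover, $L_\theta(X)$ is a sum of three orthogonal random variables,
\begin{equation}\label{eq:orth}
L_\theta(X)=\E L_\theta(X)+\big(a+\langle b,v_t\rangle\big)X^\mu(t)+\langle b,\delta_t\rangle .
\end{equation}

\begin{lemma}\label{lem:key}
$\E\|Z\|_H^4\le CK^2$.
\end{lemma}

\begin{proof}
Let $\|\theta\|_H\le1$. By \ref{A1} and \ref{A2}, each term in \eqref{eq:orth} has $L^4$ norm at most $C$ times its $L^2$ norm. By orthogonality, the same holds for their sum. Together with \eqref{eq:disc}, this gives
\[
\|\langle Z,\theta\rangle_H\|_{L^4}\le C .
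\]
If, in addition, $\theta$ belongs to $H_0=\{(0,0)\}\times W_K$, then Lemma~\ref{lem:taylor}(ii)--(iii) and \eqref{eq:K} give the pathwise bound
\[
|\langle Z,\theta\rangle_H|\le C\big(K^{-\nu}+n^{-1/2}\big)\rho^{-1/2}M\le CK^{1/2}M .
\]
Thus the projection of $Z$ onto $H_0$ has norm at most $CK^{1/2}M$. Let $e_1,\dots,e_N$ be an orthonormal basis of $H_0^\perp$, where $N\le CK$. Then
\[
\|Z\|_H^2\le\sum_{j=1}^N\langle Z,e_j\rangle_H^2+CKM^2 .
\]
By Minkowski's inequality, the right-hand side has $L^2$ norm at most $CK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(a)}

Let $\theta^\circ=(\alpha_0(t),\alpha(t),\beta_t)$, $u=\widetilde\theta-\theta^\circ$, and $f=\widehat\beta_t-\beta_t$, and let $Z_i$ be the regressor belonging to $X_i$. By Lemma~\ref{lem:taylor}(i)--(ii), we have $J(\beta_t)\le C$ and
\[
Y_i(t)=\langle Z_i,\theta^\circ\rangle_H+\varepsilon_i(t)+r_i,\qquad|r_i|\le Cn^{-1/2}\|X_i\|_{d,\kappa}.
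\]
The derivative of \eqref{eq:joint} at $\widetilde\theta$ in the direction $u$ vanishes, that is,
\[
\Pn\langle Z_i,u\rangle_H^2+\rho J(f)=\big\langle\Pn(\varepsilon_i(t)+r_i)Z_i,\,u\big\rangle_H-\rho J(\beta_t,f).
\]
By \eqref{eq:norm}, the left-hand side is $\|u\|_H^2+\langle u,Du\rangle_H$, where $D=\Pn(Z_i\otimes Z_i)-\E(Z\otimes Z)$. Writing $\|\cdot\|_{\mathcal S}$ for the Hilbert--Schmidt norm and using the Cauchy--Schwarz inequality, we obtain
\[
\big(1-\|D\|_{\mathcal S}\big)\|u\|_H\le\|\Pn\varepsilon_i(t)Z_i\|_H+\|\Pn r_iZ_i\|_H+\big(\rho J(\beta_t)\big)^{1/2}.
\]
Both $D$ and $\Pn\varepsilon_i(t)Z_i$ are averages of centered i.i.d.\ Hilbert space elements. Therefore \ref{A4}, Lemma~\ref{lem:key}, and \eqref{eq:K} give
\begin{align*}
\E\|D\|_{\mathcal S}^2&\le n^{-1}\E\|Z\|_H^4\le CK^2/n\to0,\\
\E\|\Pn\varepsilon_i(t)Z_i\|_H^2&\le Cn^{-1}\E\|Z\|_H^2\le CK/n\le C\rho,\\
\E\|\Pn r_iZ_i\|_H&\le Cn^{-1/2}\E\big(M\|Z\|_H\big)\le C(K/n)^{1/2}\le C\rho^{1/2}.
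\end{align*}
By Markov's inequality, $\|u\|_H=O_P(\rho^{1/2})$. In view of \eqref{eq:norm} and \eqref{eq:disc}, it follows that
\begin{equation}\label{eq:final}
\|L_u(X)\|_{L^2}=O_P(\rho^{1/2})\qquad\text{and}\qquad J(f)=O_P(1).
\end{equation}
Finally, $\|f\|_{\Gamma_{\delta,t}}\le\|L_u(X)\|_{L^2}$ by the orthogonality in \eqref{eq:orth}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rate}(b)}

The quantity $R(\widetilde\alpha-\alpha(t),f)$ is the variance of $L_u(X)$, so it is $O_P(\rho)$ by \eqref{eq:final}. Also $\|f\|=O_P(1)$ by \eqref{eq:final} and Lemma~\ref{lem:taylor}(i). Since \ref{A1} implies \ref{I1}, we may apply Lemma~\ref{lem:sep} with $k=\lceil\rho^{-1/\tau}\rceil$. By \ref{A6},
\[
|\widetilde\alpha-\alpha(t)|\le Ck^{-1/2}\big(O_P(1)+k^{\tau/2}O_P(\rho^{1/2})\big)=O_P(\rho^{1/(2\tau)}).
\]
It remains to replace $\widetilde\alpha$ by $\widehat\alpha(t)$. The Cauchy--Schwarz inequality gives
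\[
\|\widehat v_t\|_{d,\kappa}\le\widehat\sigma^{-1}\big(\Pn\|X_i\|_{d,\kappa}^2\big)^{1/2}=O_P(1),
\]
and $J(\widehat\beta_t)=O_P(1)$ by \eqref{eq:final}. Hence, by \eqref{eq:est}, \eqref{eq:tilde}, and Lemma~\ref{lem:taylor}(ii),
\[
\widehat\alpha(t)-\widetilde\alpha=\langle\widehat\beta_t,\widehat v_t\rangle_p-\langle\widehat\beta_t,\widehat v_t\rangle=O_P(n^{-1/2}).
\]
As $n^{-1/2}\le\rho^{1/2}\le\rho^{1/(2\tau)}$, the proof is complete. \hfill$\square$

\end{document}
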